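# Cycles of the doubling map that avoid an interval: a short proof of the Hare–Sidorov theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hare and Sidorov determined which intervals are avoided by cycles of the doubling map of all but finitely many lengths, and which are avoided by cycles of every length $n\ge3$. We derive both descriptions, with the sharp constants $1/6$ and $2/15$, from one elementary proposition on sums of binary digits. The proof is self-contained.

## 1. Introduction

Let $Tx=2x$ on $[0,\frac12]$ and $Tx=2x-1$ on $(\frac12,1]$. An *$n$-cycle* is a periodic orbit of least period $n$; throughout, $n\ge2$. An integer $n\ge3$ is *bad* for the open interval $(a,b)$ if every $n$-cycle meets $(a,b)$. Let $B(a,b)$ be the set of bad $n$. Put $Q=(\frac14,\frac12)\times(\frac12,\frac34)$ and, following [HS],

$$D_2=\{(a,b)\in Q: B(a,b)\text{ is finite}\},\qquad D_3=\{(a,b)\in(0,1)^2: B(a,b)=\varnothing\}.$$

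A point $(a,b)$ is a *corner* of a set $D$ if nearby points $(a',b')$ lie in $D$ when $a'>a$ or $b'<b$, and lie outside $D$ when $a'<a$ and $b'>b$. It is an *anti-corner* if the same holds with "or" and "and" interchanged in the two conditions.

We identify an infinite 0–1 word with the number it represents in base 2. A finite word $w$ is *cyclically balanced* if the digit sums of any two equally long blocks of $w^\infty$ differ by at most 1. (In [HS] this is required within each cyclic permutation of $w$. That is equivalent: after deleting full periods and passing to complementary blocks, only blocks of length at most $|w|/2$ matter, and two such blocks lie in a common cyclic permutation.)

For $r=p/q\in(0,1)$ in lowest terms, consider the cyclically balanced words of length $q$ with $p$ ones. Let $s=s(r)$ be the largest one beginning with 0, and $t=t(r)$ the smallest one beginning with 1.

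Finally, for $0\le r\le1$ and $\frac14<y<\frac12$ define

$$\alpha(r)=\sum_{k\ge1}\frac{\lceil kr\rceil}{2^{k+2}},\qquad \beta(r)=\frac12+\sum_{k\ge1}\frac{\lfloor kr\rfloor}{2^{k+2}},\qquad \rho(y)=\sup\{r:\alpha(r)\le y\}.$$

**Theorem A.**

1. The set $D_2$ is open, and
$$D_2=\{(a,b)\in Q:\ \rho(b-\tfrac14)<\rho(a)\}.$$
For $(a,b)\in D_2$, every bad $n$ is at most $1/\bigl(\rho(a)-\rho(b-\frac14)\bigr)$.
2. The boundary of $D_2$ in $Q$ consists of the segments
$$[s^\infty,st^\infty]\times\{ts^\infty\}\quad\text{and}\quad\{st^\infty\}\times[ts^\infty,t^\infty]$$
for rational $r\in(0,1)$, and the points $(\alpha(r),\alpha(r)+\frac14)$ for irrational $r\in(0,1)$. Each $(st^\infty,ts^\infty)$ is a corner, and $(s^\infty,ts^\infty)$ and $(st^\infty,t^\infty)$ are limits of corners. The intervals $[s^\infty,st^\infty]$ cover almost all of $(\frac14,\frac12)$.
3. If $b-a<\frac16$, then $B(a,b)$ is finite. If $(a,b)\in D_2$, then $b-a<\frac14$. Both constants are sharp.

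**Theorem B.** Put $a_0=0$, $b_{10}=1$ and

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $a_i$ | 2/7 | 20/63 | 10/31 | 2/5 | 3/7 | 7/15 | 15/31 | 31/63 | 4/7 |
| $b_i$ | 3/7 | 32/63 | 16/31 | 8/15 | 4/7 | 3/5 | 21/31 | 43/63 | 5/7 |

For $(a,b)\in(0,1)^2$ the following are equivalent:

1. $(a,b)\in D_3$;
2. there is no $i\in\{1,\dots,9\}$ with $a<a_i$ and $b>b_i$;
3. there is an $i\in\{0,\dots,9\}$ with $a\ge a_i$ and $b\le b_{i+1}$.

Thus $D_3$ is bounded by a staircase with nine corners $(a_i,b_i)$ and ten anti-corners $(a_i,b_{i+1})$. If $b-a\le\frac2{15}$, then $(a,b)\in D_3$. If $(a,b)\in D_3$, then $b-a\le\frac37$. Both constants are sharp.

### Previous proofs

These descriptions of $D_2$ and $D_3$ are due to Hare and Sidorov [HS, Theorems 3.8 and 2.3 and their corollaries, arXiv numbering].

Their proof for $D_2$ uses continued fractions, standard words, concatenation identities for Farey neighbours, a lexicographic analysis of the survivor set, and an approximation argument that produces long cycles. It also imports results from [S] and [GS]. Their proof for $D_3$ is separate. It lists all cycles of lengths 3 to 6 and tabulates infinite families of words, whose shifts must be compared with the ends of the intervals.

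Clark [C] extended the description of $D_2$ to $\beta$-transformations, using the same construction of long cycles. I know of no other proof of either theorem.

### What is new

The contribution is the proof. Both theorems come from Proposition 2 below, which replaces lexicographic comparison of words by termwise comparison of series. One explicit formula supplies the cycles. None of the machinery above is needed, and no result is quoted from elsewhere. The formula for $D_2$ and the explicit bound on bad periods in Theorem A(1) are not stated in [HS].

Several of the underlying ideas are classical.

- Proposition 2 is an instance of the principle that an interval of rotation numbers governs the periods. See [M] for circle maps and [ALMT] for Lorenz-like maps.
- The extremal property of balanced cycles and the devil's staircase $\rho$ are well known. See [V], [BS] and the survey [AG].
- Coding by integer parts goes back at least to [MH].
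- Starting a cyclic word at an extreme partial sum is the idea of the cycle lemma [DM].

## 2. Digit sums

The points of $n$-cycles are exactly the 0–1 sequences of least period $n$, and $T$ acts on them as the shift. The *ratio* of an $n$-cycle is $p/n\in(0,1)$, where $p$ is the number of ones in a period. The symmetry $x\mapsto1-x$ exchanges the two digits, so it takes $n$-cycles to $n$-cycles.

Let $C$ be a cycle. For $x\in C$ let $S_k(x)$ be the sum of the first $k$ digits of $x$. Since $2^{-j}=\sum_{k\ge j}2^{-k-1}$,

$$x=\sum_{k\ge1}S_k(x)\,2^{-k-1}.$$

The map $T$ moves points of $(0,\frac12)$ to the right and points of $(\frac12,1)$ to the left. Hence the predecessor of $\max C$ in $C$ is $C^-:=\frac12\max C$, and the predecessor of $\min C$ is $C^+:=\frac12(1+\min C)$. As $T$ is increasing on each half, $C^-$ and $C^+$ are the points of $C$ nearest to $\frac12$ on the left and on the right. So for $a<\frac12<b$,

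$$C\text{ avoids }(a,b)\iff C^-\le a\ \text{ and }\ b\le C^+. \tag{1}$$

In terms of digit sums,

$$C^-=\max_{x\in C}\sum_{k\ge1}\frac{S_k(x)}{2^{k+2}},\qquad C^+=\frac12+\min_{x\in C}\sum_{k\ge1}\frac{S_k(x)}{2^{k+2}}. \tag{2}$$

**Lemma 1.** Let $C$ be a cycle of ratio $r$, and let $u,v\in(0,1)$.

(a) We have $\alpha(r)\le C^-$ and $C^+\le\beta(r)$.

(b) If $ku-1<S_k(x)<kv+1$ for all $x\in C$ and $k\ge1$, then $C^-\le\alpha(v)$ and $\beta(u)\le C^+$.

*Proof.* (a) Fix $x\in C$. The sequence $e_j=S_j(x)-jr$, $j\ge0$, is periodic, and

$$S_k(T^jx)=kr+e_{j+k}-e_j. \tag{3}$$

If $j$ minimises $e_j$, then the integer $S_k(T^jx)$ is at least $\lceil kr\rceil$ for every $k$. If $j$ maximises $e_j$, it is at most $\lfloor kr\rfloor$ for every $k$. Now use (2).

(b) The hypothesis gives $\lfloor ku\rfloor\le S_k(x)\le\lceil kv\rceil$. Use (2) again. ∎

For $a<\frac12<b$ put

$$R(a,b)=\{r\in(0,1):\ \alpha(r)\le a,\ \ b\le\beta(r)\}.$$

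This is an interval, possibly empty, because $\alpha$ and $\beta$ are nondecreasing.

**Proposition 2.** Let $a<\frac12<b$ and $R=R(a,b)$.

(i) Every cycle that avoids $(a,b)$ has its ratio in $R$.

(ii) Let $p/n\in R$. If $\gcd(p,n)=1$, or if $p/n$ is an interior point of $R$, then some $n$-cycle avoids $(a,b)$.

In particular, if $R$ has length $|R|>0$, then no $n>1/|R|$ is bad.

*Proof.* Part (i) follows from (1) and Lemma 1(a).

For (ii), put $r=p/n$. For $j\ge0$ define the integers

$$m_j=\begin{cases}jr&\text{if } n\mid j,\\ \lceil jr\rceil-1&\text{otherwise.}\end{cases} \tag{4}$$

The sequence $e_j=m_j-jr$ has period $n$. It vanishes when $n\mid j$ and lies in $[-1,0)$ otherwise. The integers

$$x_j=m_j-m_{j-1}=r+e_j-e_{j-1}$$

therefore lie in $[r-1,r+1]$, so they are 0 or 1.

The word $x=x_1x_2\cdots$ has period $n$, mean digit $r$, and $S_j(x)=m_j$. Any period $d$ of $x$ satisfies $m_d=dr$, which forces $n\mid d$. So the orbit $C$ of $x$ is an $n$-cycle. By (3),

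$$|S_k(y)-kr|\le1\qquad(y\in C,\ k\ge1). \tag{5}$$

If $\gcd(p,n)=1$, then $e_j$ is never $-1$, so (5) is strict; in this case take $u=v=r$. If $r$ is interior to $R$, take $u,v\in R$ with $u<r<v$. In either case Lemma 1(b) gives $C^-\le\alpha(v)\le a$ and $b\le\beta(u)\le C^+$. By (1), $C$ avoids $(a,b)$.

The last assertion holds because an open interval longer than $1/n$ contains a fraction $p/n$. ∎

## 3. Proof of Theorem A

We first record the properties of $\alpha$ and $\beta$ and relate them to the words $s$ and $t$. Put $I_r=[\alpha(r),\beta(r)-\frac14]$.

**Lemma 3.**

(a) The intervals $I_r$, $0<r<1$, partition $(\frac14,\frac12)$ in increasing order, and $\rho=r$ on $I_r$. The function $\rho$ is continuous.

(b) If $r$ is irrational, then $I_r$ is a point. If $r=p/q$ in lowest terms, then $|I_r|=\frac1{4(2^q-1)}$. These lengths sum to $\frac14$.

(c) If $r$ is rational, then $I_r=[s^\infty,st^\infty]$ and $I_r+\frac14=[ts^\infty,t^\infty]$. In particular, $\alpha(r)=s^\infty$ and $\beta(r)=t^\infty$.

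*Proof.* (a) The function $\alpha$ is strictly increasing, since $r<r'$ implies $\lceil kr\rceil<\lceil kr'\rceil$ for large $k$. Its series converges uniformly, so one-sided limits may be taken termwise. Hence $\alpha$ is left-continuous, and

$$\alpha(r+)=\sum_{k\ge1}\frac{\lfloor kr\rfloor+1}{2^{k+2}}=\beta(r)-\frac14 .$$

Thus $I_r=[\alpha(r-),\alpha(r+)]$. Since $\alpha(0+)=\frac14$ and $\alpha(1-)=\frac12$, these intervals partition $(\frac14,\frac12)$ in increasing order, and $\rho=r$ on $I_r$. The function $\rho$ is nondecreasing and maps onto $(0,1)$, so it is continuous.

(b) Subtracting the two series gives

$$|I_r|=\alpha(r+)-\alpha(r)=\sum_{k\ge1,\ kr\in\mathbb Z}2^{-k-2},$$

which has the stated values. Each $k$ contributes to exactly $k-1$ values of $r\in(0,1)$, and $\sum_{k\ge1}(k-1)2^{-k-2}=\frac14$.

(c) Let $r=p/q$ in lowest terms, and let $C$ be a $q$-cycle of ratio $r$. For each $k$, the integers $S_k(x)$, $x\in C$, have average $kr$. So $C$ comes from a cyclically balanced word if and only if $|S_k(x)-kr|<1$ for all $x\in C$ and $k\ge1$.

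Formula (4) with $n=q$ gives such a cycle. By the two parts of Lemma 1, every such cycle has $C^-=\alpha(r)$ and $C^+=\beta(r)$. Hence $s^\infty=\alpha(r)$ and $t^\infty=\beta(r)$.

It follows that $t^\infty-s^\infty=\frac14+|I_r|=2^q|I_r|$. Prefixing a word of length $q$ divides distances by $2^q$. Therefore $st^\infty-s^\infty=|I_r|=t^\infty-ts^\infty$, which proves (c). ∎

In the rest of this section, write $c=b-\frac14$.

**Proof of A(1).** Let $(a,b)\in Q$. By Lemma 3(a), $\alpha(r)\le a$ means $r\le\rho(a)$, and $b\le\beta(r)$ means $\rho(c)\le r$. So

$$R(a,b)=\{r:\ \rho(c)\le r\le\rho(a)\}.$$

If $\rho(c)<\rho(a)$, Proposition 2 gives the stated bound on bad $n$.

Otherwise $R(a,b)$ has at most one point. By Proposition 2(i), the cycles avoiding $(a,b)$, if there are any, then share one ratio. Their lengths are all divisible by its reduced denominator $q\ge2$, so $B(a,b)$ is infinite.

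This proves the formula for $D_2$. The set is open because $\rho$ is continuous. ∎

**Proof of A(2).** We use the coordinates $(a,c)$, in which $D_2=\{\rho(c)<\rho(a)\}$. By continuity, a boundary point satisfies $\rho(c)=\rho(a)$, so it lies in a square $I_r\times I_r$. Write $I_r=[\ell,h]$ and let $(a,c)$ be any point of this square. It is not in $D_2$.

- If $a=h$, any small increase of $a$ moves the point into $D_2$. If $c=\ell$, so does any small decrease of $c$. Such points are on the boundary.
- If $a<h$ and $c>\ell$, then all nearby points $(a',c')$ satisfy $\rho(a')\le r\le\rho(c')$. Such points are not on the boundary.

So the boundary is the union of the right and bottom sides of the squares. By Lemma 3(b,c), these are the stated segments and points, and the intervals $[s^\infty,st^\infty]$ have full measure.

Now let $r$ be rational, so that $\ell<h$. Points $(a,c)$ near $(h,\ell)$ satisfy $\rho(c)\le r\le\rho(a)$, so they lie in $D_2$ exactly when $a>h$ or $c<\ell$. Thus $(h,\ell)$ is a corner.

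By Lemma 3(a), both ends of $I_{r'}$ tend to $\ell$ as $r'\uparrow r$, and to $h$ as $r'\downarrow r$. Taking $r'$ rational shows that $(\ell,\ell)$ and $(h,h)$ are limits of corners. In the coordinates $(a,b)$, the points $(h,\ell)$, $(\ell,\ell)$, $(h,h)$ are $(st^\infty,ts^\infty)$, $(s^\infty,ts^\infty)$, $(st^\infty,t^\infty)$. ∎

**Proof of A(3).** Let $(a,b)\in Q$ and $b-a<\frac16$. Then $a-c>\frac1{12}=\max_r|I_r|$, so $\rho(c)<\rho(a)$ and $(a,b)\in D_2$. The corner $(\frac5{12},\frac7{12})$, given by $r=\frac12$, is not in $D_2$, so $\frac16$ is sharp.

Next let $b-a<\frac16$ with $(a,b)\notin Q$. If $a\le\frac12\le b$, enlarge the interval slightly to reach the case just treated. If $b<\frac12$, use the cycle of $(01^{n-1})^\infty$. Its least point is $\frac{2^{n-1}-1}{2^n-1}$, which exceeds $b$ for large $n$. The case $a>\frac12$ is symmetric.

Finally, in $D_2$ we have $c<a$, that is, $b-a<\frac14$. Equality holds at the boundary points $(s^\infty,ts^\infty)$, so $\frac14$ is sharp. ∎

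## 4. Proof of Theorem B

Both sequences $(a_i)$ and $(b_i)$ are strictly increasing, and $1-a_i=b_{10-i}$.

**(1) ⇒ (2).** For each $i$ we find $n\ge3$ such that every $n$-cycle meets $[a_i,b_i]$. By symmetry we may assume $i\le5$. For $i=1$ take $n=3$: one of the two 3-cycles contains $\frac27$ and the other contains $\frac37$.

For $i=2,3,4,5$ take $n=6,5,4,3$ respectively. Then $a_i<\frac12<b_i=(10^{n-1})^\infty$, and $2a_i$ is, respectively,

$$(101000)^\infty,\qquad(10100)^\infty,\qquad(1100)^\infty,\qquad(110)^\infty .$$

The $n$-cycle with a single 1 per period contains $b_i$.

Any other $n$-cycle $C$ has two ones at distance less than $n/2$. Otherwise it would have exactly two ones per period, equally spaced, and hence period $n/2$. So some point of $C$ begins with $11$ if $n\le4$, and with $11$ or $101$ if $n=5,6$. This gives $\max C\ge2a_i$, and therefore $C^-\in[a_i,\frac12)$.

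**(2) ⇒ (3).** Take the largest $i\in\{0,\dots,9\}$ with $a_i\le a$. If $i<9$, then $a<a_{i+1}$, so (2) gives $b\le b_{i+1}$. If $i=9$, this inequality is trivial.

**(3) ⇒ (1).** We show that no $n\ge3$ is bad for $(a_i,b_{i+1})$. By symmetry we may assume $i\le4$. For $i=0$ use the cycle of $(01^{n-1})^\infty$, whose least point is $\frac{2^{n-1}-1}{2^n-1}\ge\frac37$.

For $1\le i\le4$ we apply Proposition 2. By Lemma 3(c),

$$\beta(\tfrac1m)=(10^{m-1})^\infty=\tfrac{2^{m-1}}{2^m-1},$$

$$\alpha(\tfrac13)=(010)^\infty=\tfrac27,\qquad\alpha(\tfrac25)=(01010)^\infty=\tfrac{10}{31},\qquad\alpha(\tfrac12)=(01)^\infty=\tfrac13 .$$

So each row of the following table has $\beta(u)=b_{i+1}$ and $\alpha(v)\le a_i$. Hence $[u,v]\subset R(a_i,b_{i+1})$.

| $(a_i,b_{i+1})$ | $[u,v]$ | $n=3$ | $n=4$ | $n=5$ | $n=6$ | $n=7$ |
|---|---|---|---|---|---|---|
| (2/7, 32/63) | [1/6, 1/3] | 1/3 | 1/4 | 1/5 | 1/6 | 2/7 |
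| (20/63, 16/31) | [1/5, 1/3] | 1/3 | 1/4 | 1/5 | ∗ | 2/7 |
| (10/31, 8/15) | [1/4, 2/5] | 1/3 | 1/4 | 2/5 | 2/6 | 2/7 |
| (2/5, 4/7) | [1/3, 1/2] | 1/3 | ∗ | 2/5 | ∗ | 3/7 |

Each $[u,v]$ is longer than $\frac18$, so no $n\ge8$ is bad. For $n\le7$, each unstarred entry is a fraction $p/n\in[u,v]$ that is in lowest terms or interior to $[u,v]$, so Proposition 2(ii) applies.

The three starred cases are settled by the cycles that (4) gives for $p/n=2/6,\ 2/4,\ 3/6$:

- $\frac1{63}\{5,10,17,20,34,40\}$ avoids $(\frac{20}{63},\frac{16}{31})$;
- $\frac15\{1,2,3,4\}$ and $\frac1{63}\{11,22,25,37,44,50\}$ avoid $(\frac25,\frac47)$.

This proves the equivalence. Since $(a_i)$ and $(b_i)$ are strictly increasing, the region described by (3) is bounded by the staircase through $(a_0,b_1),(a_1,b_1),(a_1,b_2),\dots,(a_9,b_{10})$. This gives exactly the stated corners and anti-corners.

The two constants and their sharpness follow from conditions (2) and (3), because $\min_i(b_i-a_i)=b_4-a_4=\frac2{15}$ and $\max_i(b_{i+1}-a_i)=b_1-a_0=\frac37$. ∎
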